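\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\diml}{\dim_{\mathrm{L}}}
\newcommand{\dima}{\dim_{\mathrm{A}}}
\newcommand{\dimb}{\operatorname{\overline{dim}}_{\mathrm{B}}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\KA}{\mathcal{K}_{\mathscr{A}}}

\begin{document}

\title[Microsets of Galton-Watson fractals]{On the dimensions of microsets of Galton-Watson fractals: a short proof}
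\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Dayan on Galton-Watson fractals with the open set condition. It states that the Hausdorff dimensions of the microsets of such a random set $E$ almost surely fill an explicit interval, that the endpoints of this interval are the lower and Assouad dimensions of $E$, and that the dimensions of the sets in $\supp(E)$ fill the same interval.

Microsets are produced by prescribing all of the boundedly many cylinders visible in a small cube at once. Intermediate dimensions come from a greedy choice between two offspring sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Microsets, which go back to Furstenberg \cite{Fu}, record what may be seen when a set is magnified. Let $Q=[0,1]^{d}$ and let $F\subseteq\rd$ be compact. Following \cite{Da}, a \emph{miniset} of $F$ is a non-empty set $Q\cap\psi(F)$, where $\psi$ is a similarity of ratio at least $1$, and a \emph{microset} is a limit of minisets in the Hausdorff metric $d_{H}$. We write $\cW_{F}$ for the family of microsets that meet the interior $Q^{\circ}$ of $Q$.

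The largest Hausdorff dimension in $\cW_{F}$ is the Assouad dimension $\dima F$ \cite{Fu,KOR}, and the smallest is the lower dimension $\diml F$ \cite{FHKY}. In general, the values in between need not occur \cite{FHKY}. For random sets, Fraser, Miao and Troscheit \cite{FMT} and Troscheit \cite{Tr} found in several models that the Assouad dimension is almost surely as large as the construction permits. Dayan \cite{Da} determined all the dimensions of microsets for Galton-Watson fractals, a class that includes Mandelbrot percolation. The purpose of this paper is to give a simpler proof of that result.

\subsection{Some preparations}

\subsubsection{Coding trees}

Throughout, $\Phi=\{\varphi_{i}\}_{i\in\Lambda}$ is a finite family of similarities of $\rd$ with ratios $r_{i}\in(0,1)$. We always assume the \emph{open set condition} (OSC): for some non-empty open set $U$, the sets $\varphi_{i}(U)$ are pairwise disjoint subsets of $U$. For non-empty $A\subseteq\Lambda$, let $K_{A}$ be the attractor of $\{\varphi_{i}\}_{i\in A}$, and put $K=K_{\Lambda}$.

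For a finite word $v=i_{1}\dots i_{n}\in\Lambda^{*}$, write $|v|=n$, $\varphi_{v}=\varphi_{i_{1}}\circ\dots\circ\varphi_{i_{n}}$ and $r_{v}=r_{i_{1}}\cdots r_{i_{n}}$, and let $[v]\subseteq\Lambda^{\mathbb{N}}$ be the set of infinite words beginning with $v$. The coding map $\gamma:\Lambda^{\mathbb{N}}\to K$ is $\gamma(i_{1}i_{2}\dots)=\lim_{n}\varphi_{i_{1}\dots i_{n}}(0)$.

A \emph{tree} is a non-empty set $S\subseteq\Lambda^{*}$ closed under taking prefixes. We put $S_{n}=S\cap\Lambda^{n}$ and, for $v\in S$,
\[
W_{S}(v)=\{i\in\Lambda:\,vi\in S\},\qquad S^{v}=\{w\in\Lambda^{*}:\,vw\in S\}.
\]
The boundary $\partial S$ consists of the infinite words whose finite prefixes all lie in $S$. The compact set coded by $S$ is $\Gamma(S)=\gamma(\partial S)$.

\subsubsection{Galton-Watson fractals}

Let $W$ be a random subset of $\Lambda$ with $\mathbb{E}|W|>1$, and let $(W_{v})_{v\in\Lambda^{*}}$ be independent copies of it. The \emph{Galton-Watson tree} $T$ is determined by $W_{T}(v)=W_{v}$ for all $v\in T$. It is infinite with positive probability \cite[Chapter 5]{LP}, and the \emph{Galton-Watson fractal} $E$ is $\Gamma(T)$ conditioned on this event. Almost sure statements about $E$ refer to the conditioned law, while $\PP$ denotes the unconditioned probability. The support $\supp(E)$ of the law of $E$ is taken in the compact space $(\Omega_{K},d_{H})$ of non-empty compact subsets of $K$. Finally, $\supp(W)=\{A\subseteq\Lambda:\,\PP[W=A]>0\}$.

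\subsection{Main results}

\begin{thm}[{Dayan \cite[Theorem 1.8]{Da}}]\label{thm:main}
Let $E$ be a Galton-Watson fractal as above. With the convention $\dimh K_{\emptyset}=0$, put
\[
m_{W}=\min_{A\in\supp(W)}\dimh K_{A},\qquad M_{W}=\max_{A\in\supp(W)}\dimh K_{A}.
\]
Then $\{\dimh F:\,F\in\supp(E)\}=[m_{W},M_{W}]$, and almost surely
\[
\{\dimh L:\,L\in\cW_{E}\}=[m_{W},M_{W}],\qquad\diml E=m_{W},\qquad\dima E=M_{W}.
\]
\end{thm}

The passage from the support to microsets is made by the next theorem.

\begin{thm}\label{thm:sandwich}
There is an integer $\kappa$, depending only on $\Phi$, for which the following holds almost surely. For every $F\in\supp(E)$ there are $L\in\cW_{E}$ and similarities $g_{1},\dots,g_{\kappa}$ such that
\begin{equation}\label{eq:sandwich}
g_{1}(F)\subseteq L\subseteq g_{1}(F)\cup\dots\cup g_{\kappa}(F).
\end{equation}
\end{thm}

The proof in \cite{Da} is the only earlier proof of Theorem \ref{thm:main} that we know of. Ours is simpler in three ways.

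\begin{enumerate}
\item In \cite{Da}, a cylinder is shielded from its neighbours by magnifying inside an OSC set, which requires Schief's theorem \cite{Sc}. Here we ask the neighbours to imitate $F$ as well. There are boundedly many of them, so the probability of success is bounded below uniformly in the scale.

\item In \cite{Da}, the dimensions in $\supp(E)$ are found using the law of the reduced tree, the Ahlfors regular subsets of \cite{Da2}, and the dimension formula of Falconer \cite{Fa} and Mauldin and Williams \cite{MW}. Here they are read off from two explicit deterministic measures.

\item The resulting estimates hold in every ball, so they bound $\diml E$, $\dima E$ and the dimensions of all microsets directly. We therefore need neither the existence theorems for extremal microsets \cite{Fu,KOR,FHKY}, nor the description of microsets by descendant trees \cite[Theorems 1.3, 1.4 and 1.7]{Da}.
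\end{enumerate}

Beyond basic facts about dimension and the Hausdorff metric, the only result we use without proof is L\'evy's zero-one law. The classical lemmas that we need are proved and credited where they appear. The deterministic results of \cite{Da} on the weak separation condition and on homogeneity are of independent interest and are not treated here.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains two standard lemmas. Section \ref{sec:trees} is deterministic and deals with trees whose offspring sets come from a given family. Theorems \ref{thm:sandwich} and \ref{thm:main} are proved in Section \ref{sec:GW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems}

Put $D=1+\diam K$, $r_{\min}=\min_{i}r_{i}$ and $r_{\max}=\max_{i}r_{i}$. For $\rho\in(0,1]$, let $\Pi_{\rho}$ be the set of words $v$ such that $r_{v}\leq\rho$, while $r_{u}>\rho$ for every proper prefix $u$ of $v$. Each infinite word has exactly one prefix in $\Pi_{\rho}$, and $r_{\min}\rho<r_{v}\leq\rho$ for $v\in\Pi_{\rho}$. For every tree $S$,
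\begin{equation}\label{eq:pieces}
\Gamma(S)=\bigcup_{v\in S\cap\Pi_{\rho}}\varphi_{v}\left(\Gamma(S^{v})\right).
\end{equation}
The piece indexed by $v$ lies in the cylinder $\varphi_{v}(K)$, so its diameter is less than $D\rho$.

The OSC enters only through Hutchinson's volume argument \cite{Hu}.

\begin{lem}\label{lem:volume}
There is an integer $\kappa$ such that for every $\rho\in(0,1]$, any closed cube of side $2D\rho$ meets $\varphi_{v}(K)$ for at most $\kappa$ words $v\in\Pi_{\rho}$. The same then holds for any ball of radius at most $D\rho$.
\end{lem}

\begin{proof}
Fix a ball $B\subseteq U$. No word of $\Pi_{\rho}$ is a prefix of another, so the balls $\varphi_{v}(B)$, $v\in\Pi_{\rho}$, are disjoint. Each has volume at least $(r_{\min}\rho)^{d}\operatorname{vol}(B)$. If $\varphi_{v}(K)$ meets the cube, then $\varphi_{v}(B)$ lies in the closed $\rho\diam(K\cup B)$-neighbourhood of the cube, whose volume is a constant times $\rho^{d}$.
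\end{proof}

\subsection{Assouad and lower dimensions}

Let $B_{r}(x)$ denote an open ball, and let $N_{r}(X)$ be the least number of open balls of radius $r$ that cover $X$. For a non-empty compact set $F$, $\dima F$ is the infimum of those $t\geq0$ for which there is $C>0$ with
\[
N_{r}\left(F\cap B_{R}(x)\right)\leq C(R/r)^{t}\qquad\text{for all }x\in F\text{ and }0<r<R.
\]
If $F\subseteq K$, it suffices to check this for $R\leq D$, because $F\subseteq B_{D}(x)$. Dually, $\diml F$ is the supremum of those $t\geq0$ for which the reverse inequality holds, with some $C>0$, for all $x\in F$ and $0<r<R\leq\diam F$. A singleton has lower dimension $0$.

We also use the upper box dimension and the Hausdorff content,
\[
\dimb X=\limsup_{r\to0}\frac{\log N_{r}(X)}{\log(1/r)},\qquad
\cH_{\infty}^{a}(X)=\inf\Big\{\sum_{j}\rho_{j}^{a}:\,X\subseteq\bigcup_{j}B_{\rho_{j}}(x_{j})\Big\}.
\]
Recall that $\dimh X\leq\dimb X$, that $N_{r}(X)\geq r^{-a}\cH_{\infty}^{a}(X)$, and that $\cH_{\infty}^{a}(X)>0$ implies $\dimh X\geq a$.

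The next lemma says that uniform covering estimates pass to microsets. This is the easy direction of the results quoted in the introduction; compare \cite{MT,FHKY}.

\begin{lem}\label{lem:micro}
Let $F$ be compact and $L\in\cW_{F}$. Then $\diml F\leq\dimb L\leq\dima F$. If moreover there is $c>0$ with $\cH_{\infty}^{a}(F\cap B_{R}(x))\geq cR^{a}$ for all $x\in F$ and $R\in(0,1]$, then $\dimh L\geq a$.
\end{lem}

\begin{proof}
Write $L=\lim L_{n}$, where $L_{n}=Q\cap\psi_{n}(F)$ and $\psi_{n}$ has ratio $\lambda_{n}\geq1$. Choose $x_{n}\in F$ such that $\psi_{n}(x_{n})$ converges to a point of $L\cap Q^{\circ}$. For any small enough $\delta\in(0,1]$ and all large $n$,
\[
\psi_{n}\big(F\cap B_{\delta/\lambda_{n}}(x_{n})\big)\subseteq L_{n}\subseteq\psi_{n}\big(F\cap B_{2\sqrt{d}/\lambda_{n}}(x_{n})\big).
\]
Let $r<\delta$ and take $n$ large in terms of $r$. If $t>\dima F$, the right inclusion gives $N_{2r}(L)\leq N_{r}(L_{n})\leq C(2\sqrt{d}/r)^{t}$, so $\dimb L\leq t$.

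Every open cover of $L$ also covers $L_{n}$ for large $n$. If $0<t<\diml F$, the left inclusion with $\delta\leq\diam F$ therefore gives $N_{r}(L)\geq C'(\delta/r)^{t}$, so $\dimb L\geq t$. Under the additional hypothesis, it gives in the same way $\cH_{\infty}^{a}(L)\geq c\delta^{a}>0$.
\end{proof}

\section{Dimensions via coding}\label{sec:trees}

\subsection{Mass distributions}

The following argument goes back to Moran \cite{Mo}.

\begin{lem}\label{lem:mass}
Let $S$ be a tree and $\mu$ a Borel probability measure carried by $\partial S$. Suppose that $a,b\geq0$, $C\geq1$, and $C^{-1}r_{v}^{b}\leq\mu[v]\leq Cr_{v}^{a}$ for all $v\in S$. Then
\[
\cH_{\infty}^{a}(\Gamma(S))\geq\frac{1}{C\kappa},\qquad N_{D\rho}(\Gamma(S))\leq C(r_{\min}\rho)^{-b}\quad\text{for all }\rho\in(0,1].
\]
In particular, $a\leq\dimh\Gamma(S)\leq\dimb\Gamma(S)\leq b$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:volume}, the image of $\mu$ under $\gamma$ gives mass at most $C\kappa\rho^{a}$ to any ball of radius $\rho\leq1$. For $\rho>1$ this bound is trivial. Summing over a cover proves the first inequality. The sets $[v]$, $v\in S\cap\Pi_{\rho}$, are disjoint and each has mass at least $C^{-1}(r_{\min}\rho)^{b}$. So there are at most $C(r_{\min}\rho)^{-b}$ pieces in \eqref{eq:pieces}, which proves the second.
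\end{proof}

For non-empty $A\subseteq\Lambda$, let $s_{A}\geq0$ be the solution of $\sum_{i\in A}r_{i}^{s_{A}}=1$. Taking $S=A^{*}$ and $\mu[v]=r_{v}^{s_{A}}$ in the lemma recovers the familiar formula $\dimh K_{A}=s_{A}$.

\subsection{Trees with prescribed offspring sets}

Let $\sA$ be a non-empty family of non-empty subsets of $\Lambda$. As in \cite{Da}, a tree $S$ is an \emph{$\sA$-tree} if $W_{S}(v)\in\sA$ for all $v\in S$. Put
\[
\KA=\{\Gamma(S):\,S\text{ is an }\sA\text{-tree}\},\qquad m=\min_{A\in\sA}s_{A},\qquad M=\max_{A\in\sA}s_{A}.
\]

\begin{prop}\label{prop:bounds}
Let $F\in\KA$. Then $\diml F\geq m$ and $\dima F\leq M$. Moreover, $F$ and all members of $\cW_{F}$ have Hausdorff dimension in $[m,M]$.
\end{prop}

\begin{proof}
Let $F=\Gamma(S)$ for an $\sA$-tree $S$. Spread a unit mass over $\partial S$ by the rule
\[
\mu[vi]=r_{i}^{s_{A}}\,\mu[v]\qquad\text{for }v\in S\text{ and }i\in A=W_{S}(v).
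\]
Then $r_{v}^{M}\leq\mu[v]\leq r_{v}^{m}$ for $v\in S$. So Lemma \ref{lem:mass} applies with $(a,b,C)=(m,M,1)$, and $\dimh F\in[m,M]$. It applies with the same constants to every $S^{v}$, since these are $\sA$-trees too.

Let $x\in F$ and $0<r<R\leq D$, and consider \eqref{eq:pieces} with $\rho=R/D$. The ball $B_{R}(x)$ contains any piece to which $x$ belongs, and it meets at most $\kappa$ pieces. Each piece is a copy of some $\Gamma(S^{v})$, scaled by a factor in $(r_{\min}\rho,\rho]$. Hence
\[
\cH_{\infty}^{m}\left(F\cap B_{R}(x)\right)\geq\frac{1}{\kappa}\Big(\frac{r_{\min}R}{D}\Big)^{m},\qquad
N_{r}\left(F\cap B_{R}(x)\right)\leq\kappa\Big(\frac{R}{r_{\min}\,r}\Big)^{M}.
\]
These inequalities give $\diml F\geq m$ and $\dima F\leq M$. The claim about $\cW_{F}$ now follows from Lemma \ref{lem:micro}.
\end{proof}

\begin{prop}\label{prop:greedy}
For every $s\in[m,M]$ there is $F\in\KA$ with $\dimh F=\dimb F=s$.
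\end{prop}

\begin{proof}
Write $\sigma(A)=\sum_{i\in A}r_{i}^{s}$. As $m\leq s\leq M$, there are $A_{-},A_{+}\in\sA$ with $0<\sigma(A_{-})\leq1\leq\sigma(A_{+})$. Starting from $Z_{0}=1$, define
\[
A_{n}=\begin{cases}
A_{-} & \text{if }Z_{n-1}\geq1,\\
A_{+} & \text{if }Z_{n-1}<1,
\end{cases}\qquad Z_{n}=Z_{n-1}\,\sigma(A_{n}).
\]
By induction, $\sigma(A_{-})\leq Z_{n}\leq\sigma(A_{+})$ for all $n$. Let $S$ be the $\sA$-tree with levels $S_{n}=A_{1}\times\dots\times A_{n}$. The formula $\mu[v]=r_{v}^{s}/Z_{|v|}$, $v\in S$, defines a product probability measure on $\partial S$, and Lemma \ref{lem:mass} applies with $a=b=s$.
\end{proof}

\begin{rem}
The bound $\dima F\leq M$ is the analogue of a bound in \cite{FMT}. Mixing two extreme patterns is also the idea of \cite[Theorem 4.11]{Da}, and was suggested for carpets in \cite{FHKY}; in both places the mixing is random. The sets built above are Moran sets, for which the boundedness of $\log Z_{n}$ is a known criterion for dimension $s$ (see for instance \cite[Theorem 4.4]{CDL}).
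\end{rem}

\section{Galton-Watson fractals}\label{sec:GW}

For every word $v$, let $E_{v}$ be the possibly empty set built from $(W_{vw})_{w\in\Lambda^{*}}$ in the same way as $\Gamma(T)$ is built from $(W_{w})_{w\in\Lambda^{*}}$. Thus $E_{v}$ has the unconditioned law of $\Gamma(T)$, and $E_{v}=\Gamma(T^{v})$ when $v\in T$.

\subsection{The support}

If $\emptyset\notin\supp(W)$, let $\sA=\supp(W)$. Otherwise, let $\sA$ consist of all non-empty subsets of members of $\supp(W)$. Since $s_{A}$ increases with $A$ and vanishes on singletons, in both cases $m=m_{W}$ and $M=M_{W}$. The following description of the support is obtained in \cite[Section 4.3]{Da} from the law of the reduced tree. We check it directly.

\begin{lem}\label{lem:support}
Almost surely $E\in\KA$, and $\supp(E)=\KA$.
\end{lem}

\begin{proof}
Two $\sA$-trees with the same $n$th level code sets at Hausdorff distance at most $Dr_{\max}^{n}$. So $\Gamma$ is continuous on the set of $\sA$-trees, which is closed in the compact product space $2^{\Lambda^{*}}$, and $\KA$ is compact. When $T$ is infinite, $T'=\{v\in T:\,E_{v}\neq\emptyset\}$ is almost surely an $\sA$-tree, and it codes $E$. Hence $E$ is a random element of $\KA$, and $\supp(E)\subseteq\KA$.

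For the converse it suffices to show that $\PP[T'_{n}=S_{n}]>0$ for every $\sA$-tree $S$ and every $n$. For each $v\in S$ with $|v|<n$, choose $A_{v}\in\supp(W)$ containing $W_{S}(v)$, with $A_{v}=W_{S}(v)$ if $\emptyset\notin\supp(W)$. Require that $W_{v}=A_{v}$, and that $W_{vi}=\emptyset$ for all $i\in A_{v}\setminus W_{S}(v)$. Require also that $E_{u}\neq\emptyset$ for all $u\in S_{n}$. These finitely many events are independent, each has positive probability, and together they imply $T'_{n}=S_{n}$.
\end{proof}

\subsection{Microsets and dimensions}

We use L\'evy's zero-one law \cite[Section 14.2]{Wi}: if $(\cF_{n})$ is an increasing sequence of $\sigma$-algebras and the event $H$ belongs to the $\sigma$-algebra they generate, then $\PP[H\mid\cF_{n}]\to\mathbf{1}_{H}$ almost surely.

\begin{proof}[Proof of Theorem \ref{thm:sandwich}]
Fix $x_{0}\in K$ and an enumeration of $\Lambda^{*}$. If $T\cap\Pi_{1/n}$ is non-empty, let $v_{n}$ be its first element, let $Q_{n}$ be the closed axis-parallel cube of side $2D/n$ centred at $\varphi_{v_{n}}(x_{0})$, and put
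\[
V_{n}=\{v\in T\cap\Pi_{1/n}:\,\varphi_{v}(K)\cap Q_{n}\neq\emptyset\}.
\]
Otherwise put $V_{n}=\emptyset$. By Lemma \ref{lem:volume}, $|V_{n}|\leq\kappa$.

The $\sigma$-algebras $\cF_{n}$ generated by $\{W_{u}:\,r_{u}>1/n\}$ increase, and together they determine all the $W_{u}$. The set $V_{n}$ is $\cF_{n}$-measurable, while the sets $E_{v}$, $v\in\Pi_{1/n}$, are independent of one another and of $\cF_{n}$. Let $\cO\subseteq\Omega_{K}$ be an open set that meets $\supp(E)$, so that $p=\PP[\Gamma(T)\in\cO]>0$. The event $G_{n}=\{E_{v}\in\cO\text{ for all }v\in V_{n}\}$ then satisfies
\[
\PP[G_{n}\mid\cF_{n}]=p^{|V_{n}|}\geq p^{\kappa}.
\]
For each $k$, L\'evy's law applied to $H=\bigcup_{n\geq k}G_{n}$ gives $\mathbf{1}_{H}\geq p^{\kappa}$ almost surely, that is, $\PP[H]=1$. So almost surely infinitely many $G_{n}$ occur. Almost surely this holds simultaneously for all those members $\cO$ of a countable base of $\Omega_{K}$ that meet $\supp(E)$. Fix such a realization in which $T$ is infinite.

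Let $F\in\supp(E)$. Letting $\cO$ shrink to $F$, we obtain a subsequence along which
\[
\max_{v\in V_{n}}d_{H}(E_{v},F)\longrightarrow0.
\]
List $V_{n}$ as $v_{n,1},\dots,v_{n,\kappa}$, with $v_{n,1}=v_{n}$ and repetitions allowed. Let $\psi_{n}$ be the homothety of ratio $n/(2D)$ that takes $Q_{n}$ to $Q$, and put $g_{n,j}=\psi_{n}\circ\varphi_{v_{n,j}}$. All points of $g_{n,1}(K)$ lie within distance $\diam K/(2D)<1/2$ of the centre of $Q$, hence in a fixed compact subset of $Q^{\circ}$. By \eqref{eq:pieces},
\[
g_{n,1}(E_{v_{n,1}})\subseteq Q\cap\psi_{n}(E)\subseteq\bigcup_{j=1}^{\kappa}g_{n,j}(E_{v_{n,j}}).
\]
Each $g_{n,j}$ has ratio between $r_{\min}/(2D)$ and $1/(2D)$, and maps some point of $K$ into $Q$. So along a further subsequence, each $g_{n,j}$ converges uniformly on $K$ to a similarity $g_{j}$, and the minisets $Q\cap\psi_{n}(E)$ converge to a microset $L$. Inclusions and finite unions pass to Hausdorff limits, which gives \eqref{eq:sandwich}. Since $g_{1}(F)\subseteq Q^{\circ}$, we have $L\in\cW_{E}$.
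\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement about $\supp(E)$ follows from Lemma \ref{lem:support} and Propositions \ref{prop:bounds} and \ref{prop:greedy}.

Almost surely, $E\in\KA$ and the conclusion of Theorem \ref{thm:sandwich} holds. By Proposition \ref{prop:bounds}, every member of $\cW_{E}$ then has Hausdorff dimension in $[m_{W},M_{W}]$. Conversely, given $s\in[m_{W},M_{W}]$, apply Theorem \ref{thm:sandwich} to the set $F$ of Proposition \ref{prop:greedy}. By \eqref{eq:sandwich}, the resulting $L_{s}\in\cW_{E}$ satisfies $\dimh L_{s}=\dimb L_{s}=s$. Finally, Proposition \ref{prop:bounds} and Lemma \ref{lem:micro} give
\begin{gather*}
m_{W}\leq\diml E\leq\dimb L_{m_{W}}=m_{W},\\
M_{W}=\dimb L_{M_{W}}\leq\dima E\leq M_{W}.\qedhere
\end{gather*}
\end{proof}

\begin{rem}
The proof gives slightly more. By Lemma \ref{lem:mass} and \eqref{eq:sandwich}, each $L_{s}$ has positive and finite $s$-dimensional Hausdorff measure. It is also obtained from homotheties whose ratios tend to infinity, so Theorem \ref{thm:main} remains true if only such magnifications are allowed.
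\end{rem}

\end{document}
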